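\documentclass[a4paper,oneside]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ns}{{}^\ast}
\DeclareMathOperator{\smod}{smod}

\theoremstyle{definition}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lemma}[pr]{Lemma}
\newtheorem{co}[pr]{Corollary}
\newtheorem{defin}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}
\newtheorem{problem}[pr]{Problem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Two Colourings for Ramsey Partition Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Di Nasso, Luperi Baglini,
Mamino, Mennuni and Ragosta, of the \emph{Ramsey partition regular} equations of
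the form $ax^n+P(y)=Q(z)$. All negative cases are obtained from two explicit
colourings, one by size and one by digits, and the pigeonhole principle. The
argument also allows $ax^n$ to be replaced by any nonconstant polynomial, which
answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Arithmetic Ramsey theory asks which patterns survive in one colour when the set
$\N$ of positive integers is coloured. Here and below, colourings have finitely
many colours. Solutions of $x+y=z$ always survive, by Schur's
Theorem~\cite{Schur}, and by Hindman's Theorem~\cite{Hindman} one may even let
$x<y$ range over an infinite set. M.~Di Nasso, L.~Luperi Baglini, M.~Mamino,
R.~Mennuni and M.~Ragosta~\cite{RW} isolated this stronger property.

\begin{defin}
Fix an equation in $x,y,z$ and a colouring of $\N$. An infinite $H\subseteq\N$ is
\emph{homogeneous} if every pair $x<y$ from $H$ extends to a monochromatic
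solution $(x,y,z)\in\N^3$. The equation is \emph{Ramsey partition regular}
(Ramsey PR) if every colouring has a homogeneous set.
\end{defin}

Their results are phrased in a $\mathfrak c^+$-saturated nonstandard extension
$\ns\N$. One writes $\alpha\sim\beta$ when $\alpha$ and $\beta$ belong to the same
sets $\ns A$, for $A\subseteq\N$. One calls $(\alpha,\beta)$ a \emph{Ramsey pair}
when each $S\subseteq\N^2$ with $(\alpha,\beta)\in\ns S$ includes
$[H]^2\coloneqq\{(x,y)\in H^2\mid x<y\}$ for some infinite $H$.

This note concerns their main theorem on equations, \cite[Theorem~B]{RW}, by which
they answered the shiftless colouring versions of several questions of Kra,
Moreira, Richter and Robertson~\cite{KMRR}. We prove it in both its combinatorial
and its nonstandard form.

\begin{alphthm}[Di Nasso, Luperi Baglini, Mamino, Mennuni, Ragosta]\label{thm:main}
For $a,n\in\N$ and nonzero $P,Q\in\Z[t]$ without constant term, the following
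conditions are equivalent.
\begin{enumerate}
\item\label{it:rpr} The equation $ax^n+P(y)=Q(z)$ is Ramsey PR.
\item\label{it:ns} It has a solution $\alpha\sim\beta\sim\gamma$ in $\ns\N$ in
which $(\alpha,\beta)$ is a Ramsey pair.
\item\label{it:list} The polynomial $ax^n+P(y)-Q(z)$ equals $a(x+y-z)$ or
$a(x-y+z)$.
\end{enumerate}
\end{alphthm}

The difficulty lies in the necessity of condition~\ref{it:list}. In~\cite{RW} this
rests on a theory of Ramsey pairs, developed from tensor products of ultrafilters
and Puritz' Theorem. The equation is made linear in $y,z$ by means of overspill,
Rado's Theorem, the fact that $f(\alpha)\sim\alpha$ implies $f(\alpha)=\alpha$, and
an approximation of $Q^{-1}\circ P$. Four configurations of exponents and $p$-adic
valuations are then examined in turn. The later proofs that we know of treat single
equations. E.~Ackelsberg~\cite[Section~11.1]{Ack} turned the argument for
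$x^2+y=z$ into a $5$-colouring, and Di Nasso~\cite{DN} gave brief nonstandard
proofs for $x^2+y=z$, $2x+y=z$ and $y-x=z$.

Our proof of $\ref{it:rpr}\Rightarrow\ref{it:list}$ takes about a page and uses
none of these tools, nor even Ramsey's Theorem. Comparing two values of $x$ against
the same $y$ shows, with no colouring at all, that $Q$ is linear. Three colours
then give $P=Q$, and we are left with an equation $z=y+f(x)$. By the pigeonhole
principle, every infinite set contains $x<y$ such that $y$ is $p$-adically very
close to $0$ or to $x$. Each of $z$ and $z-x$ is then very close to one of
\[
f(x)-x,\qquad f(x),\qquad f(x)+x,
\]
and a few digits tell $z$ from $x$, unless one of these three polynomials is zero.
This is where the two exceptional equations come from.

The last step hardly uses that $f$ is a monomial, so we can also answer the first
question in~\cite[Problem~6.2]{RW}.

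\begin{alphthm}[Section~\ref{sec:general}]\label{thm:general}
Let $F,P,Q\in\Z[t]$ be nonconstant. The equation $F(x)+P(y)=Q(z)$ is Ramsey PR if
and only if $F(x)+P(y)-Q(z)$ equals $a(x+y-z+e)$ or $a(x-y+z+e)$ for some integers
$a\ne0$ and $e$.
\end{alphthm}

Several ingredients are borrowed. The plan of looking first at sizes and then at
digits comes from~\cite{RW}, as does the idea of reading the digit whose position
is a multiple of the valuation \cite[Corollary~5.10]{RW}. The growth of the gaps
between values of a function is used, for particular equations, in
\cite[Propositions~5.18 and~5.20]{RW}. Colouring by the least significant nonzero
digit goes back to Rado~\cite{Rado}. Logarithmic colourings are folklore; here they
replace \cite[Lemma~5.5]{RW}, part of which is given a standard proof
in~\cite{SQ}. The proofs for the two exceptional equations are classical.

Section~\ref{sec:pairs} translates between the two forms of
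Theorem~\ref{thm:main}, and is the only place where nonstandard methods are needed.
We construct the colourings in Section~\ref{sec:colourings}, prove
Theorem~\ref{thm:main} in Section~\ref{sec:equations} and
Theorem~\ref{thm:general} in Section~\ref{sec:general}, and end with two problems
in Section~\ref{sec:open}.

\section{Ramsey pairs}\label{sec:pairs}

The following instance of \cite[Theorem~3.8]{RW} takes one application of
saturation.

\begin{pr}\label{pr:dictionary}
An equation in $x,y,z$ is Ramsey PR if and only if it has a solution
$\alpha\sim\beta\sim\gamma$ in which $(\alpha,\beta)$ is a Ramsey pair.
\end{pr}

\begin{proof}
Call $S\subseteq\N^2$ \emph{small} if it includes no $[H]^2$ with $H$ infinite. By
Ramsey's Theorem~\cite{Ramsey}, finite unions of small sets are small. For a
colouring $\kappa$, let $M_\kappa\subseteq\N^3$ be the set of monochromatic
solutions. The equation is Ramsey PR exactly when no $M_\kappa$ has small
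projection on the first two coordinates.

A triple as in the statement lies in every $\ns M_\kappa$, so no such projection is
small. Conversely, if none is small, then the sets
$M_\kappa\setminus(S\times\N)$, for $\kappa$ a colouring and $S$ small, are
nonempty. They have the finite intersection property, as one sees by taking common
refinements of colourings and unions of small sets. By saturation their nonstandard
extensions have a common point $(\alpha,\beta,\gamma)$. This is a solution, the
$2$-colourings give $\alpha\sim\beta\sim\gamma$, and $(\alpha,\beta)$ lies in no
$\ns S$ with $S$ small.
\end{proof}

\section{Two colourings}\label{sec:colourings}

We begin by looking at sizes.

\begin{pr}\label{pr:size}
Let $F,P,Q\in\Z[t]$ be nonconstant. If $F(x)+P(y)=Q(z)$ is Ramsey PR, then
$\deg Q=1$ and $P-Q$ is constant.
\end{pr}

\begin{proof}
In any homogeneous set, fix $x,x'$ with $F(x)\ne F(x')$ and let $y\to\infty$. The
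corresponding $z,z'$ tend to infinity, while $Q(z)-Q(z')=F(x)-F(x')$ is a nonzero
constant. Hence $|z-z'|\ge1$ and, by the mean value theorem, the derivative of $Q$
is bounded along a sequence tending to infinity. So $Q=ct+Q(0)$ for some $c\ne0$.

Let $\lambda t^d$ be the leading term of $P/c$. We must show that $d=\lambda=1$.
If $x$ is fixed and $y\to\infty$ in a homogeneous set, then $z/(\lambda y^d)\to1$;
in particular $\lambda>0$. If $(d,\lambda)\ne(1,1)$, it follows that
$L(z)-L(y)\to1$, where
\[
L(m)\coloneqq\frac{\log m}{\log\lambda}\quad\text{if }d=1,\qquad
L(m)\coloneqq\frac{\log\log(m+1)}{\log d}\quad\text{if }d>1.
\]
Thus $\lfloor\frac32L(z)\rfloor-\lfloor\frac32L(y)\rfloor\in\{1,2\}$ for large $y$.
Therefore the colouring $m\mapsto\lfloor\frac32L(m)\rfloor\bmod3$ has no
homogeneous set, a contradiction.
\end{proof}

We turn to digits. Fix $n\in\N$ and a prime $p>n$, and let $v$ be the $p$-adic
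valuation on $\Q$. Write $d_i(m)$ for the coefficient of $p^i$ in the base $p$
expansion of $m\in\N$, so that $v(m-m')$ is the first position in which distinct
$m,m'$ differ. Put $\smod(m)\coloneqq d_{v(m)}(m)$ and $\smod(0)\coloneqq0$. Our
second colouring is
\begin{equation}\label{eq:chi}
\chi(m)\coloneqq\bigl(d_0(m),\ d_{v(m)}(m),\ d_{2v(m)}(m),\ \ldots,\
d_{nv(m)}(m),\ \smod(v(m))\bigr).
\end{equation}

\begin{lemma}\label{lem:separate}
If $k\coloneqq v(x)>0$ and $v(z),v(z-x)\in\{k,2k,\ldots,nk\}$, then
$\chi(z)\ne\chi(x)$.
\end{lemma}

\begin{proof}
If $v(z)=k$, then one coordinate of $\chi$ records the digit in position $v(z-x)$
for both $x$ and $z$, and these digits differ. If $v(z)=ik$ with $1<i\le n<p$, then
$\smod(ik)\equiv i\smod(k)\not\equiv\smod(k)\pmod p$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Every infinite $H\subseteq\N$ contains $x<y$ such that
$y\equiv\varepsilon x\pmod{p^{nv(x)+1}}$ for some $\varepsilon\in\{0,1\}$.
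\end{lemma}

\begin{proof}
If $v$ is unbounded on $H$, take $x=\min H$ and $y\in H$ with $v(y)>nv(x)$. If
$v\le B$ on $H$, take two elements that are congruent modulo $p^{nB+1}$.
\end{proof}

\begin{pr}\label{pr:digits}
Let $f\in\Q[t]$ have degree $n$ and no constant term. Suppose that $f-t$, $f$ and
$f+t$ are nonzero, and that all their nonzero coefficients have valuation $0$. Then
there is no infinite $H\subseteq\N$ such that, for all $x<y$ in $H$, we have
$v(x)>0$ and $y+f(x)$ lies in the $\chi$-colour class of $x$.
\end{pr}

\begin{proof}
Given such an $H$, take $x,y,\varepsilon$ from Lemma~\ref{lem:pigeon}, and put
$k\coloneqq v(x)$ and $z\coloneqq y+f(x)$. Then
\[
z\equiv f(x)+\varepsilon x,\qquad
z-x\equiv f(x)+(\varepsilon-1)x\pmod{p^{nk+1}}.
\]
Each right hand side is the value at $x$ of one of our three polynomials. As $k>0$,
its valuation is that of the nonzero term of lowest degree, so it lies in
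$\{k,2k,\ldots,nk\}$. The same is then true of $v(z)$ and $v(z-x)$, and
Lemma~\ref{lem:separate} gives $\chi(z)\ne\chi(x)$, a contradiction.
\end{proof}

\section{The classification}\label{sec:equations}

It remains to deal with the two exceptional equations. The first is covered by
Hindman's Theorem, but we include the few lines of the Galvin--Glazer argument that
are needed.

\begin{pr}\label{pr:positive}
The equations $z=y+x$ and $z=y-x$ are Ramsey PR.
\end{pr}

\begin{proof}
Fix a colouring. Let $u$ be an additively idempotent ultrafilter on $\N$, which
exists by the Ellis--Numakura Lemma \cite[Theorem~2.5]{HS}. Thus $u$ is
nonprincipal, and $C\in u$ implies $C'\coloneqq\{x\in C\mid C-x\in u\}\in u$. Let
$C$ be the colour class in $u$, and choose $x_1<x_2<\ldots$ with $x_j$ in the set
$C'\cap\bigcap_{i<j}(C-x_i)\in u$. These numbers form a homogeneous set for
$z=y+x$.

For $z=y-x$, Ramsey's Theorem gives $m_0<m_1<\ldots$ such that all $m_j-m_i$ with
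$i<j$ have the same colour. Then $\{m_i-m_0\mid i\ge1\}$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pr:dictionary} gives $\ref{it:rpr}\Leftrightarrow\ref{it:ns}$, and
Proposition~\ref{pr:positive} gives $\ref{it:list}\Rightarrow\ref{it:rpr}$.

Assume~\ref{it:rpr}. By Proposition~\ref{pr:size} we have $P=Q=ct$, so the equation
reads $z=y+f(x)$ with $f\coloneqq(a/c)t^n$, and~\ref{it:list} says that $f=\pm t$.
If this fails, every sufficiently large prime $p$ satisfies the assumptions of
Proposition~\ref{pr:digits}. Fix one, and let $H$ be homogeneous for $\chi$. For
$x<y$ in $H$, the numbers $y$ and $y+f(x)$ have the same digit $d_0$, so
$nv(x)=v(f(x))>0$. This contradicts Proposition~\ref{pr:digits}.
\end{proof}

As in~\cite{RW}, one deduces their Theorem~C on arithmetic progressions.

\begin{co}
No ordering of a triple $\alpha\sim\beta\sim\gamma$, with $(\alpha,\beta)$ a Ramsey
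pair, is an arithmetic progression.
\end{co}

\begin{proof}
The triple would solve $x+y=2z$, $x-2y=-z$ or $2x-y=z$, and
Theorem~\ref{thm:main} excludes all three.
\end{proof}

\section{Arbitrary polynomials}\label{sec:general}

For a general $f$, the digit $d_0$ forces $x$ to be close to some root of $f$, not
necessarily $0$. We translate that root to the origin, which requires digits in a
number field.

\begin{rem}\label{rem:field}
Let $K$ be a number field and $v$ the normalised valuation at a prime ideal above
$p>n$, with valuation ring $\mathcal O$ and uniformiser $\pi$. Fix representatives,
including $0$, for the finite field $\mathcal O/\pi\mathcal O$. Each
$m\in\mathcal O$ has a unique $\pi$-adic expansion $\sum_i d_i(m)\pi^i$ with these
representatives as digits. Hence~\eqref{eq:chi} defines a colouring of
$\mathcal O\setminus\{0\}$, with $\smod(v(m))$ still computed in base $p$. We give
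$0$ a colour of its own.

The proofs of Lemmas~\ref{lem:separate} and~\ref{lem:pigeon} and of
Proposition~\ref{pr:digits} used two properties of these expansions: $v(m-m')$ is
the first position in which $m,m'$ differ, and there are finitely many residues
modulo each power of the base. Both hold in $\mathcal O$. With congruences taken
modulo powers of $\pi$, the same proofs therefore give Proposition~\ref{pr:digits}
for $f\in K[t]$ and for sets $H\subseteq\mathcal O\setminus\{0\}$ ordered like
$\N$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the equation is Ramsey PR. By Proposition~\ref{pr:size} it is an
integer multiple of $y+f(x)=z$, for some $f\in\Q[t]$ of degree $n\ge1$. It suffices
to show that $f-t$ or $f+t$ is constant, since the existence of a solution then
forces this constant to be an integer.

Assume that neither is constant. Let $K$ be a splitting field of $f$, and for each
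root $\rho$ put $f_\rho(t)\coloneqq f(\rho+t)$. The polynomials $f_\rho-t$,
$f_\rho$, $f_\rho+t$ are nonzero and have no constant term. Choose $v$ as in
Remark~\ref{rem:field} so that all their nonzero coefficients have valuation $0$
and all roots $\rho$ lie in $\mathcal O$; this excludes only finitely many prime
ideals. Colour $m\in\N$ by the tuple $(\chi(m-\rho))_\rho$, and let $H$ be a
homogeneous set, from which we discard any roots of $f$.

Let $x<y$ be in $H$ and $z\coloneqq y+f(x)$. The digits $d_0$ show that
$v(f(x))=v(z-y)>0$. The leading coefficient of $f$ has valuation $0$, so
$v(x-\rho)>0$ for some root $\rho$. As $d_0(x-\rho)$ is part of the colour of $x$,
the same $\rho$ works for all $x\in H$. But
\[
z-\rho=(y-\rho)+f_\rho(x-\rho)\qquad\text{and}\qquad\chi(z-\rho)=\chi(x-\rho),
\]
so $f_\rho$ and $H-\rho$ contradict Proposition~\ref{pr:digits}, in the form of
Remark~\ref{rem:field}.

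Conversely, $(x,y,z)$ solves one of the two listed equations if and only if
$(x+e,y+e,z+e)$ solves the corresponding equation of
Proposition~\ref{pr:positive}. Given a colouring, recolour each $m>e$ with the
colour of $m-e$, and give each $m\le e$ a new colour of its own. If $H$ is
homogeneous for this colouring and the equation of Proposition~\ref{pr:positive},
then its colour class is infinite, hence lies above $e$. So $H-e$ is homogeneous
for the original colouring and equation.
\end{proof}

\section{Open problems}\label{sec:open}

Proposition~\ref{pr:size} uses three colours, whereas the number of colours of
$\chi$ grows with the degree and the coefficients of the equation.

\begin{problem}
Is there an absolute constant $r$ such that every equation as in
Theorem~\ref{thm:general} that is not Ramsey PR has an $r$-colouring without
homogeneous sets?
\end{problem}

Our arguments rely on the variables being separated, and leave open the second
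question in \cite[Problem~6.2]{RW}, on arbitrary multivariate polynomials. New
examples appear there, such as $z=xy$. A first case to consider is the following.

\begin{problem}
For which $A,B\in\Q[t]$ is the equation $z=A(x)y+B(x)$ Ramsey PR?
\end{problem}

\end{document}
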